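# How close to equilibrium rare ultra-fast processes can be: general bounds and a sharp speed threshold for RNA unfolding

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study analytically how far a driven system is from equilibrium when its trajectories are selected only by their total work $W$. For attractive systems, which include ferromagnets and RNA models with native pairs, the selection probability bounds the distance from equilibrium along the whole trajectory. The bound is sharp and holds at every speed, temperature and system size. A variant covers the RNA hairpin for which Werner and Hartmann observed numerically that trajectories with $W\approx\Delta F$ resemble equilibrium. For this model we determine the range of the effect. At low temperature $T$, a hairpin of length $L$ conditioned on $W\approx\Delta F$ follows equilibrium for durations down to about $Le^{-3/(4T)}$. For shorter durations its force-extension curve becomes flat, whatever work is selected. In particular, the similarity is lost for long chains at fixed temperature and duration.

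---

A system driven in finite time lags behind its equilibrium state. Still, the theorems of Jarzynski [1] and Crooks [2] recover the free-energy difference $\Delta F$ from the work distribution. For fast processes they rely on very rare trajectories, so one may ask whether these trajectories themselves look like equilibrium.

Several related facts are known. First, time-dependent reweighting reproduces all intermediate equilibrium states [3]. Second, the lag of the *unselected* process is bounded by its dissipation [4]. Third, the trajectories that dominate Jarzynski's average are time-reversed typical trajectories of the reverse process [5]. Dissipation has also been related to divergences between the two processes and to probabilities of trajectory classes [6]. Work-biased paths have been computed for harmonic and mean-field models [7].

Werner and Hartmann [8] addressed the question by large-deviation simulations of one RNA hairpin with 100 bases, at two temperatures and two speeds. Trajectories with $W$ near or somewhat below $\Delta F$ were remarkably similar to equilibrium. Later studies treated optimized protocols and the quasistatic work distribution of a zipper [9]. To our knowledge, neither a proof of the similarity nor its range of validity has been given.

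Here we give both. We introduce the model and the ensembles, state three theorems, and discuss their scope. The proofs are in the supplementary material (SM).

*Model* — We consider finitely many states $S$ with energy $E_f(S)=E_0(S)-fn(S)$, where $f$ is the force and $n$ the extension. At temperature $T=1/\beta$, the equilibrium distribution is $\pi_f$, the free energy is $F(f)$, and the mean extension is $n_{\rm eq}(f)$.

The dynamics is a continuous-time Markov chain. Its generator $K_f$ is Lipschitz in $f$ and obeys detailed balance. Starting from equilibrium, $f$ rises linearly from $f_0$ to $f_{\max}$ in time $\tau$, and we often label time by $f$. The work is $W=-\int n\,df$, and $W_d=W-\Delta F$.

A system is *attractive* if its states have a partial order such that:

- $n$ is increasing;
- $e^{tK_f}$ maps increasing functions to increasing functions;
- increasing functions have nonnegative covariance under $\pi_f$.

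Ising ferromagnets are attractive, with arbitrary random fields. So are the zipper of Ref. [9] and RNA models restricted to the pairs of one native structure (see SM).

The RNA model of Ref. [8] also allows non-native pairs. A structure is a non-crossing set of $M$ disjoint Watson-Crick pairs $(i,j)$ with $j-i>2$. Its energy is $E_0=-M$, and $n$ counts the bases not strictly enclosed by a pair. Each pair is proposed for insertion or removal at rate one, so $\tau$ is the number of sweeps. Proposals are accepted with probability $\min\{1,e^{-\beta\Delta E_f}\}$. We take $f_0=0$, $T\le1$ and a fixed $f_{\max}\ge1$.

A *hairpin* is a sequence of length $L=2N$ that has only A and C in its first half, only U and G in its second half, and admits $N-2$ pairs. Reference [8] used the *periodic hairpin* $(\mathrm{AC})^{m}(\mathrm{UG})^{m}$ with $m=25$ and $f_{\max}=2$.

*Methods* — Let $\mathcal P$ be the distribution of forward trajectories, and $\mathcal P_{\rm rev}$ that of reverse trajectories read backwards in time. Averages without a subscript refer to $\mathcal P$. For any trajectory ensemble $Q$ we define

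$$J(Q)=T\,[D(Q|\mathcal P)+D(Q|\mathcal P_{\rm rev})]=2T\,D(Q|\mathcal P)+\langle W_d\rangle_Q. \tag{1}$$

Here $D$ is the relative entropy, and we used Crooks' relation $d\mathcal P/d\mathcal P_{\rm rev}=e^{\beta W_d}$.

Two kinds of ensembles are of interest. Conditioning on a bin of work values with probability $p$ gives

$$J=2T\ln(1/p)+\langle W-\Delta F\rangle_Q. \tag{2}$$

The biased ensembles $Q_\lambda\propto e^{-\lambda\beta W}\mathcal P$ are those generated by the algorithm of Ref. [8] at control temperature $\Theta=T/\lambda$. In both cases the work distribution alone determines $J$.

Let $\rho_f$ be the distribution of the state at force $f$ under $Q$. Besides the excess free energy $TD(\rho_f|\pi_f)$, we use

$$I^n(Q)=\Big\langle\int|n-n_{\rm eq}|\,df\Big\rangle_Q,\qquad I(Q)=\int\max_g\,[\rho_f(g)-\pi_f(g)]\,df. \tag{3}$$

The first is the force-extension measure of Ref. [8], up to normalization. In the second, $\rho(g)$ denotes the mean of $g$, and $g$ ranges over functions for which both $n+g$ and $n-g$ are increasing. For Ising spins the integrand is the Wasserstein distance between the full distributions, with cost $\sum_i|s_i-s_i'|$.

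*Results* — The first theorem assumes nothing about the speed or the relaxation times.

**Theorem 1.** *Let $Q$ be any ensemble with finite $J$.*

*(a) In an attractive system,*

$$I(Q)\le J(Q),\qquad \max_f\,TD(\rho_f|\pi_f)\le J(Q). \tag{4}$$

*The first inequality is an equality for $Q=\mathcal P$ and $Q=\mathcal P_{\rm rev}$.*

*(b) In any system and for any $f_c\in[f_0,f_{\max}]$,*

$$I^n(Q)\le J(Q)+2R,\qquad \max_f\,TD(\rho_f|\pi_f)\le J(Q)+R, \tag{5}$$

*where $R=\int_{f_0}^{f_c}(n_{\rm eq}-n_{\min})\,df+\int_{f_c}^{f_{\max}}(n_{\max}-n_{\rm eq})\,df$.*

The static quantity $R$ measures the rounding of an all-or-none transition. The periodic hairpin has an unfolding force $f_c(T)\in[1/2,\,0.98]$ at which $R=o(L)$, uniformly in $T\le1$. Thus, for a narrow bin at $\Delta F$, its distance from equilibrium is at most $2T\ln(1/p)+o(L)$. This can be read off from the height of the Crooks crossing.

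The theorem also singles out a bias. With $\Lambda(\lambda)=\ln\langle e^{-\lambda\beta W_d}\rangle$ we have $\beta J(Q_\lambda)=(2\lambda-1)\Lambda'-2\Lambda$. Its derivative is $(2\lambda-1)\Lambda''$, so the bound is smallest at $\Theta=2T$. In every attractive system with fluctuating work,

$$I(Q_{1/2})\le-2T\ln\langle e^{-W_d/2T}\rangle<\min\{I(\mathcal P),\,I(\mathcal P_{\rm rev})\}. \tag{6}$$

At every speed, this ensemble is therefore strictly closer to equilibrium than both the typical ensemble and the Jarzynski-dominant one, $Q_1=\mathcal P_{\rm rev}$.

The gain from selection can be arbitrarily large. Consider a nearest-neighbor Ising model with $V$ spins whose field is reversed within $\tau\le1$ sweeps. A fraction $e^{-\tau}$ of the spins is typically never updated, so $I(\mathcal P)$ is of order $V$ at low $T$. Conditioning on $|W-\Delta F|\le2TV$ instead gives $I/V=O\big(T\ln\frac1{T\tau}\big)$, uniformly for large $V$ (see SM).

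For hairpins we can locate the speed at which selection stops working. Define

$$a=T\ln\frac{L}{T\tau},\qquad a_c=1-\frac1{2f_{\max}}. \tag{7}$$

**Theorem 2.** *Fix $\eta\in(0,a_c)$. Constants depend only on $\eta$ and $f_{\max}$.*

*(a) Take any hairpin, with $\tau\le L$ and $a\le a_c-\eta$. Condition on $|W-\Delta F|\le\delta$, where $\delta\ge e^{-L}$. Then*

$$I^n(Q)+\max_f\,TD(\rho_f|\pi_f)\le C\,(TL+1+\delta). \tag{8}$$

*The bin probability satisfies $T\ln p=-aL/2+O(TL+1+\delta)$. Without selection, $I^n(\mathcal P)\ge aL/2-C(TL+1)$.*

*(b) Take the periodic hairpin and let $L\to\infty$ with $T\tau e^{(a_c+\eta)/T}/L\to0$. Condition on $|W+xf_{\max}L|\le\delta$, where $x\in[0,1]$ and $1+T\tau\ll\delta\ll L$. Both $T$ and $x$ may be fixed or depend on $L$. Then $\langle n(f)\rangle_Q/L-x\to0$ weakly as a function of $f$, and*

$$I^n(Q)/L=xf_c+(1-x)(f_{\max}-f_c)+o(1). \tag{9}$$

*The statements about $Q$ also hold for refolding, conditioned on the opposite work values.*

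As $T\to0$ and $L\to\infty$, the two parts give a sharp threshold at $a=a_c$, which equals $3/4$ for the protocol of Ref. [8]. For $0<a<a_c$, the distance per base vanishes for the selected trajectories but not for typical ones. Since $I^n\ge|\langle W\rangle_Q-\Delta F|$, only work values $\Delta F+o(L)$ can achieve this. For $a>a_c$, no work value does.

Part (b) also applies at fixed $T$ and $\tau$, including the values simulated in Ref. [8]. At $W=\Delta F$, both $I^n$ and $2T\ln(1/p)$ equal $2f_c(1-f_c/f_{\max})L+o(L)$. Hence Eq. (5) is asymptotically attained in this model. For $f_{\max}=2$, Eq. (9) decreases as $W$ decreases, which is the direction in which the observed optimum is displaced from $\Delta F$.

Finally, the bias that minimizes $J$ is the true optimum among fixed biases when the driving is slow. This holds for every RNA sequence.

**Theorem 3.** *For any fixed irreducible system with nonconstant $n$, there is $c>0$ such that, for each fixed $\lambda$, the ensemble $Q_\lambda$ satisfies*

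$$\int\|\rho_f-\pi_f\|_1\,df=\frac{c\,|1-2\lambda|}{\tau}+O(\tau^{-2})\qquad(\tau\to\infty). \tag{10}$$

*Discussion* — The similarity found in Ref. [8] is governed by a general inequality. For cold hairpins it survives at exponentially large speeds, with arbitrarily small error per base. It does not survive the thermodynamic limit: at a fixed number of sweeps and low $T$, it ends at $\ln L\simeq a_c/T$. Longer chains produce the required work more cheaply by opening partly at the start and then remaining stuck.

The results have three limitations. We use a continuous ramp in place of small force steps. The constants in Eq. (8) are not optimized, so it is informative at low temperature and does not predict the numerical curves at $T=1$. It also controls extension and free energy, but not the overlap between pairing partners of nearly degenerate structures. A natural next question is the threshold for sequences with several competing unfolding steps.

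## Supplementary Material

### Basic relations

Let $W_d(f)=\int_{f_0}^f(n_{\rm eq}-n)\,df'$ be the work dissipated up to force $f$. We use the identity [3]

$$\langle e^{-\beta W_d(f)}g(S_f)\rangle=\pi_f(g) \tag{S1}$$

and the Gibbs variational inequality

$$\langle Y\rangle_Q\le TD(Q|\mathcal P)+T\ln\langle e^{\beta Y}\rangle. \tag{S2}$$

Choosing $Y=-W_d(f)+T\ln(\rho_f/\pi_f)(S_f)$ gives

$$TD(\rho_f|\pi_f)\le TD(Q|\mathcal P)+\langle W_d(f)\rangle_Q. \tag{S3}$$

For $Q=\mathcal P$ this is the inequality of Ref. [4].

### Attractive systems

Suppose the states are binary vectors and $-E_f$ is supermodular. Then $\pi_f$ satisfies the FKG inequality, and single-site Metropolis dynamics preserves increasing functions [10]. This covers ferromagnets.

For native-pair RNA, set $x_k=1$ when pair $k$ is open. Then $n=\sum_{i}\prod_{k\text{ encloses }i}x_k$ is increasing and supermodular. The model is therefore attractive for $f\ge0$ and arbitrary pair energies. The zipper has the same form.

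Some hypothesis is needed for Eq. (4). Take states $n=-1,0,1$ with $E_0=|n|$, allow only the transitions $-1\leftrightarrow1$, and ramp $f$ from $-1$ to $1$. As $\tau\to\infty$, symmetry gives $J(\mathcal P)=\langle W\rangle\to0$. Yet the population of $n=0$ stays frozen while its equilibrium value changes.

### Proof of Theorem 1

The key step is a Jarzynski inequality for any monotone part of the work.

**Lemma 1.** *In an attractive system, let $b_f(S)$ be piecewise constant in $f$, with $b_f$ and $n-b_f$ both increasing in $S$. Then*

$$\Big\langle\exp\Big(\beta\int[b_f(S_f)-\pi_f(b_f)]\,df\Big)\Big\rangle\le1 .$$

*Proof.* Let $h_t(S)$ be the mean of the same exponential over $[t,\tau]$, started from $S$. It satisfies $h_\tau=1$ and

$$-\dot h=K_fh+\beta\dot f\,[b_f-\pi_f(b_f)]\,h.$$

Positive increasing functions are preserved by the dynamics and by multiplication with $e^{sb_f}$, $s\ge0$. By the Trotter formula, $h_t$ is increasing.

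Since $\dot\pi=\beta\dot f(n-n_{\rm eq})\pi$ and $\pi_f(K_fh)=0$,

$$\frac{d}{dt}\pi_f(h_t)=\beta\dot f\,\mathrm{Cov}_{\pi_f}(n-b_f,\,h_t)\ge0.$$

Hence $\pi_{f_0}(h_0)\le1$. ∎

*Part (a).* We pass from exponential moments to a transport bound, as in Ref. [11]. Lemma 1 and Eq. (S2) give

$$\int(\rho_f-\pi_f)(b_f)\,df\le TD(Q|\mathcal P). \tag{S4}$$

Take $b_f=(n+g_f)/2$, with $g_f$ admissible in Eq. (3). Because $\int(\rho_f-\pi_f)(n)\,df=-\langle W_d\rangle_Q$, we obtain $\int(\rho_f-\pi_f)(g_f)\,df\le J$. The marginals are continuous in $f$, so piecewise constant $g_f$ approximate the maximum. This proves $I\le J$.

Next write $W_d(f)=W_d+\int_f^{f_{\max}}(n-n_{\rm eq})\,df'$. Apply Eq. (S4) with $b=0$ before $f$ and $b=n$ afterwards. This gives $\langle W_d(f)\rangle_Q\le\langle W_d\rangle_Q+TD(Q|\mathcal P)$, and Eq. (S3) yields the second bound.

The choices $g=\pm n$ show $I\ge|\langle W_d\rangle_Q|$. This lower bound equals $J$ for $\mathcal P$ and $\mathcal P_{\rm rev}$.

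*Part (b).* Below $f_c$, use $|n-n_{\rm eq}|\le n-n_{\rm eq}+2(n_{\rm eq}-n_{\min})$. Above $f_c$, use $|n-n_{\rm eq}|\le n_{\rm eq}-n+2(n_{\max}-n_{\rm eq})$. Then

$$\int|n-n_{\rm eq}|\,df\le W_d-2W_d(f_c)+2R.$$

Equations (S1) and (S2) give $-\langle W_d(f_c)\rangle_Q\le TD(Q|\mathcal P)$, which proves the first bound.

For the second, $W_d(f)\le R$ if $f\le f_c$, and $W_d(f)\le W_d+R$ otherwise. The right side of Eq. (S3) is thus at most $TD(Q|\mathcal P)+R$ or $TD(Q|\mathcal P_{\rm rev})+R$, respectively. ∎

### Ising model

Take unit couplings on a periodic $d$-dimensional cube of side at least $b=\lceil\beta\rceil$, with $T\le1/2$. Let $n=\sum_is_i$ and ramp $f$ from $-1$ to $1$, so that $\Delta F=0$. Each spin attempts a Metropolis flip at rate one.

Divide the cube into blocks with sides in $[b,2b]$. Consider trajectories that start with all spins down and attempt each spin exactly once. Require that all attempts occur at $|f|\le T$, follow lexicographic order within each block, and are accepted. These trajectories have $|W|\le2TV$.

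The initial state is a ground state and has probability at least $2^{-V}$. The attempt pattern has probability at least $[\tau Te^{-\tau}(2b)^{-d}]^V$. A spin in the interior of a block flips with half of its neighbors up, so its acceptance probability is at least $e^{-2}$. At most $2dTV$ spins lie on block boundaries, and each has acceptance probability at least $e^{-2-4d\beta}$.

Thus $p\ge(c_d\,\tau T^{d+1})^V$. Equations (2) and (4) give the stated estimate.

### Moves of a hairpin

All pairs of a hairpin join its two halves, so they are nested. A structure is determined by its paired bases, and there are at most $2^L$ structures.

*Fork moves* remove the outermost pair (opening) or create a new outermost pair (closing). They change $n$ by some amount $\ell\ge2$. From each structure there is at most one opening, and there are at most $\ell+1$ closings of size $\ell$. Their rates are $e^{-\beta(1-f\ell)_+}$ and $e^{-\beta(f\ell-1)_+}$, respectively, where $z_+=\max(z,0)$. Since $\beta\ge1$, the total fork rate is at most $C/f^2$.

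All other moves preserve $n$. Their rates do not depend on the force, and they obey detailed balance at every force.

Add the constant $N$ to the energy, so that $E_f=E_{1/2}+(\tfrac12-f)n$. The innermost pair encloses at least two bases, hence $E_{1/2}=(L-n)/2-M\ge0$. Therefore

$$X_f:=E_f+L(f-\tfrac12)_+\ge0.$$

A zero-force ground state has $E_0\le2$ and thus $n\le4$. Comparing with this state and with the empty structure gives

$$-TL\ln2\le F(f)+L(f-\tfrac12)_+\le2. \tag{S5}$$

Write $\omega=TL+1$ and $\bar f=\min(f,\frac12)$, and define the areas

$$A_-=\int_0^{1/2}n\,df,\qquad A_+=\int_{1/2}^{f_{\max}}(L-n)\,df.$$

By Eq. (S5), the same integrals with $n_{\rm eq}$ in place of $n$ are $O(\omega)$. Hence

$$W_d=A_+-A_-+O(\omega),\qquad \int|n-n_{\rm eq}|\,df=A_++A_-+O(\omega). \tag{S6}$$

### Comparison with a weaker force

Let $0<\gamma\le1$, and let $\phi(f)$ be a continuous, piecewise smooth auxiliary force. Let $\mu_t(S)$ evolve with the trajectory weight $\exp(\beta\gamma\int n\,d\phi)$, that is, $\dot\mu=\mu K_f+\beta\gamma n\dot\phi\,\mu$. Put $y=\mu e^{\beta\gamma E_\phi}$ and $\nu=1/(1-\gamma)$. The norm $\|y\|_\nu$ refers to counting measure.

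**Lemma 2.** *The growth rate $d\ln\|y\|_\nu/dt$ is nonpositive wherever $\phi=f$. Wherever $0<s\le\phi\le f$, it is at most $C_{\gamma,s}\,e^{\beta r_+}$, with $r=\gamma(1-\phi/\bar f)$.*

*Proof.* The terms containing $\dot\phi$ cancel, leaving $\dot y=y\tilde K$ with

$$\tilde K(S,S')=K_f(S,S')\,e^{\beta\gamma[E_\phi(S')-E_\phi(S)]}.$$

Logarithmic norms are subadditive, so we may bound the parts of $\tilde K$ separately.

At fixed $\phi$, $\|y\|_\nu$ is proportional to the $L^\nu(\pi_\phi)$ norm of $\mu/\pi_\phi$. Any generator in detailed balance with $\pi_\phi$ contracts this norm. This covers the non-fork moves, and all moves if $\phi=f$. The diagonal of the fork part is nonpositive and can be dropped.

The remaining entries are $e^{\beta\alpha_o(\ell)}$ for openings and $e^{\beta\alpha_c(\ell)}$ for closings, where

$$\alpha_o=\gamma(1-\phi\ell)-(1-f\ell)_+\le r-\gamma s\,(\ell-1/\bar f)_+,$$

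$$\alpha_c=\gamma(\phi\ell-1)-(f\ell-1)_+\le-(1-\gamma)(f\ell-1)_+.$$

The first inequality holds because, on $\ell\ge2$, the function $\alpha_o$ reaches its maximum $r$ at $\ell=1/\bar f$ and then has slope $-\gamma\phi$.

Column sums are at most $1+\sum_\ell(\ell+1)e^{\beta\alpha_o}\le Ce^{\beta r_+}$. For $\gamma<1$, row sums are at most $e^{\beta r}+\sum_\ell(\ell+1)e^{\beta\alpha_c}\le Ce^{\beta r_+}$. By the Schur test, the operator norm is bounded by the larger of the two. For $\gamma=1$ only column sums enter. ∎

### Probability of the bin at $\Delta F$

Under the assumptions of Theorem 2(a), and for $\omega/L$ below a small constant, we show

$$T\ln(1/p)\le aL/2+C\omega. \tag{S7}$$

Start with the outermost pair of a ground state. This has probability at least $2^{-L}$ and extension $n_*\le4$.

Opening attempts form a Poisson process of rate one. Require exactly $N$ attempts, at forces $f_1+u_k$ with $0=u_1<\dots<u_N\le T$. Require also that every attempt on a nonempty structure succeeds and that no closing occurs. Non-fork moves are unrestricted.

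Each opening gains at least two bases, so the hairpin ends fully open. If attempt $k$ releases $\ell_k$ bases, then

$$W=-Lf_{\max}+(L-n_*)f_1+\sum_k\ell_ku_k.$$

We compute the probability relative to the process in which these openings are imposed and closings are suppressed. There, the interior is stationary until the first attempt, and its dynamics does not depend on the force. Given the offsets $u_k$, the distribution of the $\ell_k$ is therefore independent of $f_1$.

For each outcome, the condition $|W-\Delta F|\le e^{-L}$ selects an interval of $f_1$ of length at least $e^{-L}/L$. By Eq. (S5), all attempts then lie within $C\omega/L$ of $f=1/2$. The remaining factors are as follows.

- The attempt forces have density $e^{-\tau}(\tau/f_{\max})^N$.
- Each acceptance probability is at least $e^{-\beta(1-2f)_+}$, so their product is at least $e^{-C\beta\omega}$.
- Avoiding closings costs a factor of at least $e^{-C\tau}$, since $n\le4$ before the first attempt and $f\ge1/4$ afterwards.

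Integrating over $f_1$ and the offsets, and using $\tau\le L\le\beta\omega$, we get

$$p\ge e^{-C\beta\omega}\,\frac{\tau^NT^{N-1}}{(N-1)!\,L}\ge e^{-C\beta\omega}\Big(\frac{T\tau}{L}\Big)^{N}.$$

This is Eq. (S7).

If $\omega/L$ exceeds the small constant, the distance estimates of Theorem 2(a) are trivial, because the distances are $O(L)$. Equation (S7) then requires only $p\ge e^{-C\beta L}$, which follows from a variant of the construction.

Let $\bar n=-\Delta F/f_{\max}$. All Gibbs probabilities are at least $e^{-C\beta L}$, so $\bar n$ is at least that far from both $n_{\min}$ and $L$. (If there is only one structure, $p=1$.) Start instead from an outermost pair with $n=n_{\min}$, and restrict the offsets and the work tolerance to $e^{-C'\beta L}$, with $C'$ large. The attempts then lie inside the ramp.

No closing is possible before the first attempt. If $f_1\ge1/4$, later closings cost $e^{-C\tau}$ as before. If $f_1<1/4$, then

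$$(L-n_{\min})f_1=Lf_{\max}+\Delta F+O(1)=\int(L-n_{\rm eq})\,df+O(1).$$

This integral is at least $cL-C$. To see this, note that a zero-force ground state gives $Z(f)\ge e^{\beta(N-2)}$ in the unshifted energy. Structures with $n\ge(1-c')L$ have total weight at most $L^22^{c'L}e^{\beta(c'L+fL+1)}$, which is exponentially smaller for small $c'$ and $f\le1/8$.

Thus either $f_1$ is bounded below or $L$ is bounded, and the closing rate is bounded in both cases. Since $\tau\ge e^{-\beta}$, every factor is at least $e^{-C\beta L}$.

### Proof of Theorem 2(a)

Put $a_0=a_c-\eta$ and $\sigma_+=a_0/(2f_{\max}-1)$. Then

$$a_0+\sigma_+=a_0/a_c<1.$$

This is where the threshold enters. It allows us to choose $\sigma_->a_0$, $\epsilon>0$ and $\gamma$ with

$$\sigma_-+\sigma_++\epsilon<\gamma<1-\epsilon.$$

Define the tent function $\psi(f)=[a/2-\sigma_\pm|f-\frac12|]_+$, using $\sigma_-$ below $f=1/2$ and $\sigma_+$ above. It vanishes at $f_{\max}$ and on $[0,f_s]$, where $f_s=(1-a_0/\sigma_-)/2>0$. Because $\sigma_->a_0\ge a\ge0$, there is $c>0$ with

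$$\psi/\bar f\le(a-c\,|f-\tfrac12|)_+.$$

Fix an observation force $f'$, and apply Lemma 2 in two stages.

- Before $f'$, use the exponent $\gamma+\epsilon$, with $(\gamma+\epsilon)\phi=\gamma\bar f+\epsilon f-\psi$.
- After $f'$, use the exponent $\gamma$, with $\gamma\phi=\gamma\bar f-\psi$.

At $f'$, multiply $\mu$ by $e^{\beta\epsilon E_{f'}}$. This keeps $y$ continuous.

In both stages $\phi=f$ on $[0,f_s]$. Elsewhere $(\gamma-a_0)f_s\le\phi\le f$ and $r\le\psi/\bar f$. The integrated growth rate is thus at most

$$C(\tau+\tau Te^{\beta a})\le2CL.$$

Initially $y\le e^{\beta F(0)}\le e^{2\beta}$. At the end $\phi=1/2$, so $\mu\le y$. Each change of norm costs a factor of at most $2^L$. Consequently

$$T\ln\langle e^{\beta G}\rangle\le C\omega, \tag{S8}$$

where

$$G=\int n\,d(\gamma\bar f-\psi)+\epsilon\int_0^{f'}n\,df+\epsilon E_{f'}(S_{f'}).$$

Above $f=1/2$, the tent falls by $a/2$ with slope at most $\sigma_+$ in magnitude. Writing $n=L-(L-n)$ there gives

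$$G\ge\frac{aL}2+(\gamma-\sigma_-)A_--(\sigma_++\epsilon)A_++\epsilon X_{f'}. \tag{S9}$$

For the conditioned ensemble, $D(Q|\mathcal P)=\ln(1/p)$. Equations (S2), (S7) and (S8) give $\langle G\rangle_Q\le aL/2+C\omega$, so the terms $aL/2$ cancel against Eq. (S9). On the bin, Eq. (S6) gives $A_+\le A_-+\delta+C\omega$. Hence

$$(\gamma-\sigma_--\sigma_+-\epsilon)\langle A_-\rangle_Q+\epsilon\langle X_{f'}\rangle_Q\le C(\omega+\delta).$$

Both terms are nonnegative, so Eq. (S6) bounds $I^n$. Equation (S5) gives $TD(\rho_{f'}|\pi_{f'})\le\langle X_{f'}\rangle_Q+TL\ln2$. This proves Eq. (8).

On the bin, $G\ge aL/2-C(\omega+\delta)$. Markov's inequality and Eq. (S8) then give the upper bound on $p$ that matches Eq. (S7).

Without conditioning, Jensen's inequality gives $\langle G\rangle\le C\omega$. Since $\sigma_++\epsilon<1$, Eq. (S9) implies $\langle A_+\rangle\ge aL/2-C\omega$. ∎

### Equilibrium of the periodic hairpin

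Here we return to $E_0=-M$. Bases in opposite halves are complementary exactly when their indices have equal parity.

Let $z(k,l)$ be the sum of $e^{\beta M}$ over order-preserving matchings between $\{1,\dots,k\}$ and $\{1,\dots,l\}$ that join indices of equal parity. This function is symmetric and nondecreasing. For $k\equiv l\pmod2$, concatenation gives

$$z(k,l)\,z(k',l')\le z(k+k',l+l').$$

By Fekete's lemma, $f_c=\lim_kT\ln z(k,k)/(2k)$ exists and equals the supremum. The convergence is uniform in $T\le1$, because the $T$-derivatives are entropies per base and lie in $[0,\ln2]$. The bounds $e^{\beta k}\le z(k,k)\le(1+e^{\beta/2})^{2k}$ give $1/2\le f_c\le0.98$.

For equal parities, $z(k,l)^2\le z(k+l,k+l)\le e^{2\beta f_c(k+l)}$. Thus any outermost pair with extension $n$ has zero-force weight at most $e^{\beta[f_c(L-n)+2]}$.

Conversely, the pair $(i,L-i)$, with $1\le i\le N-2$, has $n=2i+1$. Its weight is at least $z(N-i-2,N-i-2)=e^{\beta[f_c(L-n)-o(L)]}$.

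There are fewer than $L^2$ outermost pairs. Including the empty structure, we obtain

$$F(f)=-L\max(f,f_c)+o(L), \tag{S10}$$

$$T\ln\pi_0\big((i,L-i)\text{ is outermost}\big)=-f_c(2i+1)+o(L). \tag{S11}$$

Since $n_{\rm eq}=-F'$, Eq. (S10) gives $R=o(L)$.

### Proof of Theorem 2(b)

We first bound $p$. Put $f_1=\delta/(2L)$. Equation (S1) and $0\le n\le L$ give $\mathcal P(S_{f_1}=S)\ge e^{-\beta\delta/2}\pi_0(S)$.

Require an outermost pair $(i,L-i)$ with $2i+1=xL+O(1)$ at force $f_1$, and no fork move afterwards. Such trajectories lie in the bin for large $L$. Avoiding fork moves has probability at least $e^{-C\tau/f_1}$, and $T\tau/f_1=o(L)$. With Eq. (S11),

$$T\ln(1/p)\le f_cxL+o(L). \tag{S12}$$

Now let $\chi$ be smooth with compact support in $(0,f_{\max})$, and put $\kappa=f_c/f_{\max}\in[1-a_c,\,0.98]$. Apply Lemma 2 with $\gamma=1$ and

$$\phi=\min\{f,\max(s,\kappa f)\}\pm\epsilon\chi.$$

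Choose $s$ so small that $s/\kappa$ lies below the support of $\chi$. For a sufficiently small $\epsilon>0$, independent of $s$ and $L$, we have $\phi=f$ on $[0,s]$. Elsewhere $s/2\le\phi\le f$ and $r\le a_c+\eta$.

Initially $y=e^{\beta F(0)}$ is constant, and at the end $\phi=f_c$. Therefore

$$T\ln\langle e^{\beta\int n\,d\phi}\rangle\le F(0)-F(f_c)+C_sT\tau e^{\beta(a_c+\eta)}=o(L).$$

On the bin,

$$\int n\,d\phi\ge f_cxL-\delta-sL\pm\epsilon\int n\,d\chi.$$

Equations (S2) and (S12) now give $\epsilon\,|\int\langle n\rangle_Q\,d\chi|\le sL+o(L)$.

Let $L\to\infty$ and then $s\to0$. Every weak limit of the bounded functions $\langle n\rangle_Q/L-x$ has zero derivative. The work constraint makes its integral zero, so the limit vanishes. Together with $R=o(L)$, this proves Eq. (9).

At $W=\Delta F$ we have $x=1-f_c/f_{\max}+o(1)$, and Eq. (9) gives $I^n=2f_cxL+o(L)$. Equations (5) and (S12) then force $2T\ln(1/p)$ to have the same value.

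Finally, $\mathcal P_{\rm rev}$ conditioned on a bin of half-width $\delta$ has density at most $e^{2\beta\delta}/p$ with respect to $\mathcal P$. Both proofs therefore apply to refolding, with an extra $2\delta$ in Eq. (S2). ∎

### Proof of Theorem 3

We use adiabatic perturbation theory for a forward and a backward equation, as is familiar from imaginary-time dynamics [12]. Let $v=\dot f$ and $\tilde n=n-n_{\rm eq}$.

The Feynman-Kac formula and detailed balance give $\rho_f\propto\pi_f\,u\,h$, where $u_0=h_\tau=1$ and

$$\dot u=K_fu+(\lambda-1)\beta v\tilde nu,\qquad-\dot h=K_fh+\lambda\beta v\tilde nh.$$

Let $w_f$ solve $K_fw_f=-\beta\tilde n$ with $\pi_f(w_f)=0$. It is Lipschitz in $f$.

Normalize $u$ so that $\pi_f(u)=1$. This adds the term $-\lambda\beta v\,\pi_f(\tilde nu)\,u$ to its equation. Write $u=1+(\lambda-1)vw_f+\xi$. Then $\pi_f(\xi)=0$, initially $\xi=O(v)$, and while $\|\xi\|\le1$,

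$$\dot\xi=K_f\xi+O(v^2+v\|\xi\|).$$

The spectral gap has a positive minimum $\Gamma$ along the ramp. Gronwall's inequality in $L^2(\pi_f)$ gives $\|\xi\|=O(v^2+ve^{-\Gamma t/2})$. The same argument backwards in time gives $h\propto1+\lambda vw_f$ with the corresponding error. Thus

$$\frac{\rho_f}{\pi_f}=1+(2\lambda-1)vw_f+O\big(v^2+ve^{-\Gamma\min(t,\tau-t)/2}\big).$$

Integrating with $df=v\,dt$ proves Eq. (10), with $c=(f_{\max}-f_0)\int\pi_f(|w_f|)\,df$. ∎
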